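\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{A short existence proof for subcritical quasilinear equations with gradient terms and measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a bounded signed measure $\mu$ on a smooth bounded domain $\Omega\subset\mathbb{R}^N$, consider the problem
\[
-\Delta_p u+H(x,u,\nabla u)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
where $H$ has subcritical growth and no prescribed sign. We give an elementary proof of the existence theorem of Bidaut-V\'eron, Garc\'{\i}a-Huidobro and V\'eron. The stability theory of renormalized solutions is not used: one test function and the minimality of the Jordan decomposition take its place. We also correct the smallness conditions of the original statement in some ranges of exponents, and show by examples that the corrections are needed.
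\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\mathbb{R}^N$ is a bounded domain with smooth boundary, $N\geq2$ and $1<p\leq N$. Our subject is the Dirichlet problem
\begin{equation}\label{P}
-\Delta_p u+H(x,u,\nabla u)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
for a bounded signed Radon measure $\mu$ and a Carath\'eodory function $H$, with $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Typical nonlinearities are $H=\pm|u|^{Q-1}u\pm|\nabla u|^q$. They are subcritical when $Q$ and $q$ lie respectively below
\[
Q_c=\frac{N(p-1)}{N-p}\quad(Q_c=\infty\text{ for }p=N),\qquad q_c=\frac{N(p-1)}{N-1}.
\]

Source terms depending only on $u$ were treated in \cite{Gr}, \cite{AB}, and gradient terms in \cite{BMMP} for $q\leq p-1$; see also \cite{GMP} for $q>p-1$. The general subcritical existence theorem is due to Bidaut-V\'eron, Garc\'{\i}a-Huidobro and V\'eron \cite[Theorem 3.1]{BGV}, and this is the result we prove again.

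The hard point is to show that a limit of approximate solutions is a renormalized solution. In \cite{BGV} this is done by constructing a special approximation of $\mu$ and quoting the stability theorem of Dal Maso, Murat, Orsina and Prignet \cite{DMOP}, whose long proof goes through the strong convergence of the truncations. Malusa \cite{Ma} gave an easier proof of that theorem, based on properties of the truncations and avoiding their strong convergence; see also \cite{DM}, \cite{Mae}. Uniqueness, and stability under weaker assumptions for $p>2$, have recently been obtained by deeper methods in \cite{DKM}, \cite{Ha}.

Here $\mu$ is simply mollified, and the limit is identified in three short steps. As in \cite{DM}, \cite{Ma}, we pass to the limit first and recognize the measures afterwards. The simplification comes from the test function (\ref{test}). The only term it produces that might fail to converge is nonnegative and can be dropped, and it handles both signs of $\mu$ at once. We need no equation for the truncations, no separate cut-offs for the positive and negative singular parts of $\mu$, and no splitting of measures in $L^1+W^{-1,p'}$. No result on equations with measure data is assumed in the existence proof.

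Section 2 contains the definition of solutions, two classical lemmas with their proofs, and the passage to the limit, see Theorem \ref{limit}. Existence is proved in Section 3, see Theorem \ref{main}. Some cases of \cite[Theorem 3.1]{BGV} are false as printed, because a smallness condition is misplaced or missing. They are listed in Remark \ref{compare}, and the counterexamples are in Section 4.

\section{Notion of solution and convergence results}

Capacity always means the capacity associated with $W_0^{1,p}(\Omega)$. A measure is \emph{diffuse} if it vanishes on Borel sets of zero capacity. We use the following standard facts, see \cite[Chapters 2 and 4]{HKM} and \cite[Section 2]{DMOP}.

Each function of $W^{1,p}(\mathbb{R}^N)$ has a quasi-continuous representative, which is the one we integrate against diffuse measures. A strongly convergent sequence has a subsequence converging outside a set of zero capacity. Each bounded measure splits uniquely as $\mu=\mu_0+\mu_s$, with $\mu_0$ diffuse and $\mu_s$ concentrated on a set of zero capacity. By inner regularity of $|\mu_s|$ and the definition of capacity, there are $\zeta_j\in\mathcal{D}(\Omega)$ with
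\begin{equation}\label{zeta}
0\leq\zeta_j\leq1,\qquad \zeta_j\to0\ \text{ in }W_0^{1,p}(\Omega)\text{ and a.e.},\qquad \int_\Omega(1-\zeta_j)\,d|\mu_s|\to0.
\end{equation}

We write $X=W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\Omega)}$, and fix a sequence $(\rho_n)$ of even nonnegative mollifiers. Measures on $\Omega$ and elements of $X$ are extended by zero.

\begin{lemma}\label{diffuse}
Let $\nu$ be a bounded diffuse measure. If $(z_n)$ is bounded in $X$ and $z_n\to z$ a.e., then $\int_\Omega z_n\,d\nu$ and $\int_\Omega z_n(\rho_n*\nu)\,dx$ both tend to $\int_\Omega z\,d\nu$.
\end{lemma}

\begin{proof}
These integrals equal $\int_\Omega v_n\,d\nu$, with $v_n=z_n$ or $v_n=\rho_n*z_n$. In both cases $(v_n)$ is uniformly bounded and converges to $z$ weakly in $W^{1,p}(\mathbb{R}^N)$. If the claim fails, then, changing the sign of $\nu$ if necessary, $\int_\Omega(v_n-z)\,d\nu\geq\varepsilon>0$ along a subsequence. By Mazur's lemma, some convex combinations of this subsequence converge to $z$ strongly, and we may assume that they converge $|\nu|$-a.e. They satisfy the same inequality, which contradicts dominated convergence.
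\end{proof}

\subsection{Renormalized solutions}

Let $T_k(t)=\max(-k,\min(k,t))$. When $u$ is finite a.e.\ and all $T_k(u)$ lie in $W_0^{1,p}(\Omega)$, the symbol $\nabla u$ denotes the field equal to $\nabla T_k(u)$ on $\{|u|\leq k\}$. The following definition, from \cite{DMOP}, is the one adopted in \cite{BGV}.

\begin{definition}
Such a function $u$ is a \textbf{renormalized solution} (R-solution) with datum $\mu$ if $|\nabla u|^{p-1}\in L^\tau(\Omega)$ for $1\leq\tau<N/(N-1)$, and
\begin{equation}\label{ren}
\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla(h(u)\varphi)\,dx
=\int_\Omega h(u)\varphi\,d\mu_0+h(+\infty)\int_\Omega\varphi\,d\mu_s^+-h(-\infty)\int_\Omega\varphi\,d\mu_s^-
\end{equation}
whenever $h\in W^{1,\infty}(\mathbb{R})$, $h'$ has compact support, $\varphi\in Y:=\bigcup_{\sigma>N}W^{1,\sigma}(\Omega)$ and $h(u)\varphi\in W_0^{1,p}(\Omega)$. It is an R-solution of (\ref{P}) if $H(x,u,\nabla u)\in L^1(\Omega)$ and it is an R-solution with datum $\mu-H(x,u,\nabla u)$.
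\end{definition}

The next two lemmas and their proofs go back to \cite{BG}, \cite{Be}.

\begin{lemma}\label{est}
Let $0<\alpha<Q_c$ and $0<\beta<q_c$. If $v\in W_0^{1,p}(\Omega)$ satisfies
\begin{equation}\label{energy}
\int_\Omega|\nabla T_k(v)|^p\,dx\leq Mk\qquad\text{for all }k>0,
\end{equation}
then, with $C=C(N,p,\alpha,\beta,|\Omega|)$,
\[
\int_\Omega|v|^\alpha dx\leq CM^{\alpha/(p-1)},\qquad\int_\Omega|\nabla v|^\beta dx\leq CM^{\beta/(p-1)}.
\]
\end{lemma}

\begin{proof}
Dividing $v$ by $M^{1/(p-1)}$, we may take $M=1$. Let $d=Q_c$ if $p<N$, and let $d$ be large if $p=N$. The Sobolev inequality for $T_k(v)$, with exponent $dp'$, gives $|\{|v|\geq k\}|\leq Ck^{-d}$. Choosing $k=t^{p/(d+1)}$, we get
\[
|\{|\nabla v|>t\}|\leq Ck^{-d}+kt^{-p}=(C+1)\,t^{-pd/(d+1)}.
\]
The exponent $pd/(d+1)$ equals $q_c$ if $p<N$, and tends to $q_c$ as $d\to\infty$ if $p=N$. Integrating the two distribution functions gives the result.
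\end{proof}

\begin{lemma}\label{comp}
Let $u_n\in W_0^{1,p}(\Omega)$ solve $-\Delta_pu_n=F_n\in L^\infty(\Omega)$, with $\|F_n\|_1\leq M$. Then $u_n$ satisfies (\ref{energy}). There is a function $u$, finite a.e., such that along a subsequence $T_k(u_n)\rightharpoonup T_k(u)$ in $W_0^{1,p}(\Omega)$ for all $k$, $(u_n,\nabla u_n)\to(u,\nabla u)$ a.e., and
\[
A_n:=|\nabla u_n|^{p-2}\nabla u_n\ \to\ A:=|\nabla u|^{p-2}\nabla u\quad\text{in }L^\tau(\Omega)^N,\qquad1\leq\tau<\tfrac{N}{N-1}.
\]
\end{lemma}

\begin{proof}
Testing with $T_k(u_n)$ gives (\ref{energy}). By Rellich's theorem and a diagonal argument, we may assume that $T_k(u_n)$ converges a.e.\ for every integer $k$. Then $u_n$ has an a.e.\ limit $u$, which is finite by Lemma \ref{est} and Fatou's lemma, and the truncations converge weakly.

Let $D_{n,i}=(A_n-A_i)\cdot\nabla(u_n-u_i)\geq0$. Testing the difference of two equations with $T_\varepsilon(u_n-u_i)$ gives, for $\varepsilon,\delta>0$,
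\[
|\{D_{n,i}>\delta\}|\leq|\{|u_n-u_i|\geq\varepsilon\}|+2M\varepsilon/\delta.
\]
So $D_{n,i}\to0$ in measure as $n,i\to\infty$. The function $(|\xi|^{p-2}\xi-|\eta|^{p-2}\eta)\cdot(\xi-\eta)$ has a positive minimum on $\{|\xi|,|\eta|\leq R,\ |\xi-\eta|\geq\delta\}$, and $\sup_n|\{|\nabla u_n|>R\}|\to0$ as $R\to\infty$ by Lemma \ref{est}. Hence $(\nabla u_n)$ is Cauchy in measure, and a subsequence converges a.e. On $\{|u|<k\}$ its limit is also the a.e.\ limit of $\nabla T_k(u_n)$, so it equals $\nabla u$. Lemma \ref{est} and Vitali's theorem give the convergence of $A_n$.
\end{proof}

\subsection{Passage to the limit}

We now prove directly the case of the stability theorem of \cite{DMOP} that we need.

\begin{theorem}\label{limit}
In Lemma \ref{comp}, suppose that $F_n=\rho_n*\mu-w_n$, where $\mu$ is a bounded measure and $w_n\to w$ in $L^1(\Omega)$. Then $u$ is an R-solution with datum $\mu-w$.
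\end{theorem}

\begin{proof}
The datum has diffuse part $\nu=\mu_0-w\,dx$ and singular part $\mu_s$. For $v\in X$ with $A\cdot\nabla v\in L^1(\Omega)$, set
\[
L(v)=\int_\Omega A\cdot\nabla v\,dx-\int_\Omega v\,d\nu.
\]
This linear form is defined on all the functions $h(u)\varphi$ of (\ref{ren}), since $|A|\in L^{\sigma'}(\Omega)$ for $\sigma>N$. Put $\theta_m=T_m/m$ for $m\geq1$. By (\ref{energy}) the functions $\theta_m(u)$ are bounded in $X$, and they tend to $0$ a.e.\ as $m\to\infty$.

Let $\psi\geq0$ be smooth and bounded on $\mathbb{R}^N$. If $(z_n)$ is bounded in $X$, $|z_n|\leq\psi$ and $z_n\to z$ a.e., then
\begin{equation}\label{basic}
\limsup_{n\to\infty}\int_\Omega A_n\cdot\nabla z_n\,dx\leq\int_\Omega z\,d\nu+\int_\Omega\psi\,d|\mu_s|.
\end{equation}
This follows from the equation, Lemma \ref{diffuse}, and the bound $\int_\Omega z_n(\rho_n*\mu_s)\,dx\leq\int_\Omega\rho_n*\psi\,d|\mu_s|$.

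\medskip\noindent\textbf{(i) Finite levels.} We claim that
\begin{equation}\label{finite}
L(v)=0\quad\text{if }v\in X\text{ vanishes a.e.\ on }\{|u|>k\}\text{ for some }k.
\end{equation}
Here $L(v)$ is defined, because $\nabla v=0$ a.e.\ on $\{|u|>k\}$ and $|A|\in L^{p'}(\{|u|\leq k\})$. Take $\psi$ as above with $|v|\leq\psi$, and apply (\ref{basic}) to
\begin{equation}\label{test}
z_n=(1-|\theta_m(u_n)|)\,v+\theta_m(u_n)\,\psi.
\end{equation}
These functions are bounded in $X$, satisfy $|z_n|\leq\psi$, and
\[
A_n\cdot\nabla z_n=(1-|\theta_m(u_n)|)A_n\cdot\nabla v+\theta_m(u_n)A_n\cdot\nabla\psi+\frac{\psi-v\operatorname{sign}u_n}{m}\,|\nabla T_m(u_n)|^p.
\]
The last term is nonnegative, and we drop it. The field $(1-|\theta_m(u_n)|)A_n$ is bounded in $L^{p'}$ by (\ref{energy}) and converges a.e., hence weakly. The field $\theta_m(u_n)A_n$ converges in $L^1$. Therefore
\begin{multline*}
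\int_\Omega(1-|\theta_m(u)|)A\cdot\nabla v\,dx+\int_\Omega\theta_m(u)A\cdot\nabla\psi\,dx\\
\leq\int_\Omega\big[(1-|\theta_m(u)|)v+\theta_m(u)\psi\big]\,d\nu+\int_\Omega\psi\,d|\mu_s|.
\end{multline*}
As $m\to\infty$, dominated convergence and Lemma \ref{diffuse} give $L(v)\leq\int_\Omega\psi\,d|\mu_s|$.

Apply this inequality to $(1-\zeta_j)v$, with $\psi=\|v\|_\infty(1-\zeta_j)$ and $\zeta_j$ as in (\ref{zeta}). The functions $(1-\zeta_j)v$ vanish on $\{|u|>k\}$, are bounded in $X$, and tend to $v$ a.e.\ and weakly in $W_0^{1,p}(\Omega)$. Thus $L(v)=\lim_jL((1-\zeta_j)v)\leq0$. Replacing $v$ by $-v$ proves (\ref{finite}).

\medskip\noindent\textbf{(ii) Infinite levels.} For $\varphi\in Y$, the numbers $\gamma_\pm(\varphi)=\pm L(\theta_m(u^\pm)\varphi)$ do not depend on $m$, by (\ref{finite}). As $m\to\infty$, both $\int_\Omega\theta_m(u^\pm)A\cdot\nabla\varphi\,dx$ and $\int_\Omega\theta_m(u^\pm)\varphi\,d\nu$ tend to $0$. What remains is
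\begin{equation}\label{gamma}
\gamma_\pm(\varphi)=\lim_{m\to\infty}\frac1m\int_\Omega|\nabla T_m(u^\pm)|^p\varphi\,dx.
\end{equation}
So $\gamma_\pm$ are positive linear forms on $Y$, which is dense in $C(\overline\Omega)$ and contains the constants. They are thus bounded nonnegative measures on $\overline\Omega$. For $h,\varphi$ as in (\ref{ren}), we can apply (\ref{finite}) to
\[
v=\big[h(u)-h(+\infty)\theta_1(u^+)-h(-\infty)\theta_1(u^-)\big]\varphi,
\]
and we obtain
\begin{equation}\label{almost}
L(h(u)\varphi)=h(+\infty)\int_{\overline\Omega}\varphi\,d\gamma_+-h(-\infty)\int_{\overline\Omega}\varphi\,d\gamma_-.
\end{equation}

\noindent\textbf{(iii) Identification of $\gamma_\pm$.} Since $A_n\to A$ in $L^1$, the equations give $L(\varphi)=\int_\Omega\varphi\,d\mu_s$ for $\varphi\in\mathcal{D}(\Omega)$. By (\ref{almost}) with $h=1$, we have $\gamma_+-\gamma_-=\mu_s$ in $\Omega$. The Jordan decomposition is minimal, so $\gamma_\pm\geq\mu_s^\pm$.

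On the other hand, (\ref{basic}) with $z_n=\theta_m(u_n)$ and $\psi=1$ gives, by weak lower semicontinuity,
\[
\frac1m\int_\Omega|\nabla T_m(u)|^p\,dx\leq\int_\Omega\theta_m(u)\,d\nu+|\mu_s|(\Omega).
\]
Letting $m\to\infty$ and using (\ref{gamma}), we find $\gamma_+(\overline\Omega)+\gamma_-(\overline\Omega)\leq|\mu_s|(\Omega)$. Hence $\gamma_\pm=\mu_s^\pm$, and (\ref{almost}) is the identity (\ref{ren}) for the datum $\mu-w$.
\end{proof}

\begin{remark}
Strong convergence of the truncations, which we never use, now comes as a consequence. Indeed (\ref{basic}) with $z_n=T_k(u_n)$, $\psi=k$, and (\ref{almost}) with $h=T_k$, $\varphi=1$, give $\limsup_n\|\nabla T_k(u_n)\|_p\leq\|\nabla T_k(u)\|_p$. The description of $\mu_s^\pm$ by normalized energies comes from \cite{DMOP}; for the form (\ref{gamma}), see also \cite[Lemmas 2 and 4]{Ha}.
\end{remark}

\section{Existence in the subcritical case}

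\begin{theorem}\label{main}
Let $\mu$ be a bounded Radon measure on $\Omega$, and let $H$ be a Carath\'eodory function with
\begin{equation}\label{growth}
|H(x,u,\xi)|\leq f(x)|u|^Q+g(x)|\xi|^q+\ell(x),
\end{equation}
where $Q,q>0$, $f\in L^r(\Omega)$, $g\in L^s(\Omega)$, $\ell\in L^1(\Omega)$, $Qr'<Q_c$ and $qs'<q_c$. Set $\delta=|\mu|(\Omega)+\|\ell\|_1$. There is a constant $C=C(N,p,Q,q,r,s,|\Omega|)\geq1$ such that (\ref{P}) has an R-solution as soon as
\begin{equation}\label{cond}
C\Big(\delta+\|f\|_r\lambda^{Q/(p-1)}+\|g\|_s\lambda^{q/(p-1)}\Big)\leq\lambda\qquad\text{for some }\lambda>0.
\end{equation}
If $q=p-1$, the term containing $g$ may be omitted, with $C$ then depending also on $\|g\|_s$. In particular an R-solution exists in each of the following cases:
\begin{itemize}
\item[(a)] $Q<p-1$ and $q\leq p-1$;
\item[(b)] $Q=p-1$, $q\leq p-1$, and $\|f\|_r$ is small;
\item[(c)] $Q>p-1$, $q\geq p-1$, and $\delta$ is small;
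\item[(d)] $Q\leq p-1<q$ with $\delta$ and $\|f\|_r$ small, or $q<p-1<Q$ with $\delta$ and $\|g\|_s$ small.
\end{itemize}
\end{theorem}

\begin{proof}
Cases (a) and (b) follow from (\ref{cond}) by taking $\lambda$ large. In (c) and (d), first fix $\lambda$ so small that the terms which are superlinear in $\lambda$ contribute at most $\lambda/2$. The other terms are then small by assumption.

Assume now (\ref{cond}). We may suppose that $f,g,\ell\geq0$, and also that $r,s<\infty$, since $\Omega$ is bounded and the conditions on $r,s$ are strict. By H\"older's inequality and Lemma \ref{est}, there is $C_0$ such that (\ref{energy}) implies, for every measurable $E\subset\Omega$,
\begin{equation}\label{holder}
\int_Ef|v|^Qdx\leq C_0\|f\|_{L^r(E)}M^{Q/(p-1)},\qquad\int_Eg|\nabla v|^qdx\leq C_0\|g\|_{L^s(E)}M^{q/(p-1)}.
\end{equation}

\noindent\textbf{(i) Approximate solutions.} Recall that $-\Delta_p$ is a homeomorphism from $W_0^{1,p}(\Omega)$ onto $W^{-1,p'}(\Omega)$, see \cite{DJM}. Fix $n$. For $w$ in the closed convex set $K=\{w\in L^{p'}(\Omega):|w|\leq n\}$, define
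\[
U(w)=(-\Delta_p)^{-1}(\rho_n*\mu-w),\qquad\Phi(w)=T_n\big(H(x,U(w),\nabla U(w))\big).
\]
The map $v\mapsto T_n(H(x,v,\nabla v))$ is continuous from $W_0^{1,p}(\Omega)$ to $L^{p'}(\Omega)$ by dominated convergence, and $L^{p'}(\Omega)$ embeds compactly in $W^{-1,p'}(\Omega)$. So $\Phi:K\to K$ is continuous and compact, and so is the map
\[
w\longmapsto\frac{\lambda\,\Phi(w)}{\max(\lambda,\|\Phi(w)\|_1)}.
\]
By Schauder's theorem the latter has a fixed point $w_n$. Put $u_n=U(w_n)$ and $H_n=H(x,u_n,\nabla u_n)$. Then
\[
-\Delta_pu_n=\rho_n*\mu-w_n,\qquad|w_n|\leq|H_n|,\qquad\|w_n\|_1\leq\lambda.
\]
As $|\mu|(\Omega)\leq\lambda$, the function $u_n$ satisfies (\ref{energy}) with $M=2\lambda$.

\medskip\noindent\textbf{(ii) A priori estimate.} We claim that $\|H_n\|_1\leq\lambda$, so that $w_n=T_n(H_n)$. When all the terms are kept in (\ref{cond}), this is immediate for $C$ large enough, since (\ref{holder}) gives
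\[
\|H_n\|_1\leq\|\ell\|_1+C_0\|f\|_r(2\lambda)^{Q/(p-1)}+C_0\|g\|_s(2\lambda)^{q/(p-1)}.
\]

To omit the last term when $q=p-1$, we slice the range of $u_n$, following the idea of \cite{BM} used in \cite{BMMP}. Set
\[
B=\delta+C_0\|f\|_r(2\lambda)^{Q/(p-1)},\qquad I(t)=B+\int_{\{|u_n|>t\}}g|\nabla u_n|^{p-1}dx<\infty.
\]
The function $v=u_n-T_t(u_n)$ satisfies (\ref{energy}) with $M=I(t)$, as one sees by testing with $T_k(v)$. Let $J$ be the least integer greater than $(2C_0\|g\|_s)^s$. Since $\nabla u_n=0$ a.e.\ on each level set, the integral of $g^s$ over $\{|u_n|>t,\ \nabla u_n\neq0\}$ is continuous in $t$. Hence there are $0=t_0<\dots<t_J=\infty$ such that
\[
C_0\|g\|_{L^s(E_j)}\leq\tfrac12,\qquad E_j=\{t_j<|u_n|\leq t_{j+1},\ \nabla u_n\neq0\}.
\]
Now (\ref{holder}) on $E_j$ gives $I(t_j)-I(t_{j+1})\leq I(t_j)/2$. Therefore $\|H_n\|_1\leq I(0)\leq2^JB$. This is at most $\lambda$ if $C\geq2^J\max(1,2^{Q/(p-1)}C_0)$.

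\medskip\noindent\textbf{(iii) Convergence.} Take the subsequence and the function $u$ given by Lemma \ref{comp}. Then $w_n=T_n(H_n)\to H(x,u,\nabla u)$ a.e. By (\ref{growth}) and (\ref{holder}) the sequence $(w_n)$ is equi-integrable, so it converges in $L^1(\Omega)$. By Theorem \ref{limit}, $u$ is an R-solution of (\ref{P}).
\end{proof}

\begin{remark}\label{compare}
Up to constants, (\ref{cond}) is the inequality on which the proof of \cite[Theorem 3.1]{BGV} rests. The statement given there has four alternatives.
\begin{itemize}
\item The cases $q,Q<p-1$, and $q=p-1>Q$ with $\|f\|_r$ small, are both contained in (a), which needs no smallness.
\item For $Q=p-1>q$, the statement asks that $\|g\|_s$ be small, whereas its proof takes $\|f\|_r$ small, as in (b). The printed version fails, by Proposition \ref{counter}(i).
\item For $\max(Q,q)>p-1$, only $\delta$ is assumed small. This is (c) when $Q>p-1$ and $q\geq p-1$. The remaining exponents are those of (d), and Proposition \ref{counter} shows that the additional condition there cannot be dropped.
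\end{itemize}
\end{remark}

\begin{remark}
The unknown of the fixed point is the lower order term $w$. Thus, as in \cite{BGV}, the exponents $Qr'$ and $qs'$ may be smaller than $1$.
\end{remark}

\section{Necessity of the smallness conditions}

This section is independent of the proof above. It only justifies the corrections described in Remark \ref{compare}.

\begin{proposition}\label{counter}
Let $p=2$, $\Omega=B(0,1)$, $0<Q<Q_c$ and $0<q<q_c$. Suppose that
\[
\text{(i) }Q=1,\qquad\text{or (ii) }Q<1<q,\qquad\text{or (iii) }q<1<Q.
\]
Then some $H$ satisfies (\ref{growth}) with $f,g$ constant and $\ell=0$, while (\ref{P}) with $\mu=\varepsilon\,dx$ has no R-solution for any $\varepsilon>0$. In case (i) one can take $g=0$.
\end{proposition}

\begin{proof}
Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$, with eigenfunction $0<\phi_1\leq1$. Suppose that $u$ is an R-solution, and set $F=\varepsilon-H(x,u,\nabla u)\in L^1(\Omega)$. Then $u\in W_0^{1,\tau}(\Omega)$ for some $\tau>1$. By (\ref{ren}) with $h=1$, $u$ is the Green potential of $F$, and
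\begin{equation}\label{eigen}
\lambda_1\int_\Omega u\phi_1\,dx=\int_\Omega F\phi_1\,dx.
\end{equation}

(i) Take $H=-\lambda_1u$. Then (\ref{eigen}) forces $\varepsilon=0$.

(ii) Take $H=-\Lambda|u|^Q-|\xi|^q$ with $\Lambda\geq\lambda_1$. Since $F\geq\varepsilon\phi_1$, the largest $t$ such that $u\geq t\phi_1$ a.e.\ is positive. Then $F\geq\Lambda t^Q\phi_1$, so $t\geq\Lambda t^Q/\lambda_1$, and $t\geq1$. Fix a nonzero $\zeta\in\mathcal{D}(\Omega)$, $\zeta\geq0$. By Young's inequality,
\[
\int_\Omega(\Lambda\phi_1+|\nabla u|^q)\zeta^{q'}dx\leq q'\int_\Omega\zeta^{q'-1}\nabla u\cdot\nabla\zeta\,dx\leq\int_\Omega|\nabla u|^q\zeta^{q'}dx+C_q\int_\Omega|\nabla\zeta|^{q'}dx.
\]
This is impossible for $\Lambda$ large, independently of $\varepsilon$.

(iii) Let $b=(2-q)/(1-q)>2$ and $z=\kappa(1-|x|^b)$, with $\kappa$ so large that $\int_\Omega(z-2)\phi_1\,dx>0$. Then $-\Delta z=\Lambda|\nabla z|^q$ with $\Lambda=(\kappa b)^{1-q}(b+N-2)$. Take
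\[
H=-2\lambda_1(u-1)^+-\Lambda|\xi|^q,
\]
which satisfies (\ref{growth}) because $(u-1)^+\leq|u|^Q$. As $H$ is locally H\"older continuous and grows at most linearly, the linear $L^\tau$ and Schauder estimates \cite{GT} give $u\in C^2(\Omega)\cap C(\overline\Omega)$. At an interior maximum of $z-u$ we would have $\nabla z=\nabla u$, hence $\Delta(z-u)\geq\varepsilon>0$, which is impossible. So $u\geq z$. But $F\geq2\lambda_1(u-1)$, and (\ref{eigen}) gives $\int_\Omega(u-2)\phi_1\,dx\leq0$. This contradicts the choice of $\kappa$.
\end{proof}

\end{document}
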